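\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\Pe}{\ms P_e}
\newcommand{\bq}{\bar q_e}

\title[The number of collisions in the Kac walk]
{The number of collisions in the Kac walk:\\
rate function and joint limit of many particles and large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of collisions of the hard sphere Kac walk with $N$
particles in a time window $[0,T]$. Basile, Benedetto, Bertini and
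Heydecker proved a large deviation upper bound when first $N$ and then
$T$ diverge, and estimated its rate function from both sides. We identify
this function as the Legendre transform of a static variational problem,
and prove the full large deviation principle however $N$ and $T$ diverge.
The rate is positive exactly above the typical value, and time independent
strategies are optimal outside finitely many bounded intervals. Below the
typical value we prove a full large deviation principle with speed
$N+T\sqrt N$ and an explicit rate, which exhibits a crossover at times of
order $\sqrt N$.
\end{abstract}

\maketitle

\section{Introduction}

The Kac walk is a system of $N$ velocities which undergo random binary
collisions. As $N\to\infty$, its empirical measure solves the homogeneous
Boltzmann equation. Deviations from this limit over bounded time intervals
have been studied in \cite{Le,BBBC,He}. For hard spheres, lower bounds are
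known only for restricted classes of paths. One difficulty is that a few
particles may carry a macroscopic part of the energy, which leads to the
non-conservative solutions of Lu and Wennberg \cite{LuW}.

Let $q_{N,T}$ be the number of collisions in $[0,T]$ divided by $NT$, and
let $\bq$ be its typical value at energy $e$ per particle. Basile,
Benedetto, Bertini and Heydecker \cite{BBBH} let first $N$ and then $T$
diverge. They obtain a large deviation upper bound with speed $NT$ and a
rate $i_e$, defined by a time dependent variational problem, which vanishes
on $[0,\bq]$. They also show that $i_e^-\le i_e\le i_e^+$, where $i_e^+$ is
the least cost of a time independent path and $i_e^-$ vanishes up to a
value $\hat q_e>\bq$. Their work leaves open the value of $i_e$, its
positivity on $(\bq,\hat q_e]$, the matching lower bound, and the exchange
of the two limits.

We answer these four questions. Above $\bq$ the function $i_e$ is strictly
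positive and is the convex envelope of $i_e^+$, and
\[
\bb P(q_{N,T}\approx q)\sim \ee^{-NT i_e(q)}
\]
with no relation assumed between $N$ and $T$. It was expected in
\cite{BBBH} that $i_e^+$ is not sharp. We prove that $i_e=i_e^+$ outside
finitely many bounded intervals, in particular for $q$ near $\bq$ and for
$q$ large. In those intervals it is optimal to use two static strategies
one after the other. We do not decide whether any such interval is
actually present.

For $q<\bq$, an upper bound with speed $N$ and rate $d\log(\bq/q)$ is
proven in \cite{BBBH}, in the same iterated limit. We show that this is the
true asymptotics precisely when $T\ll\sqrt N$. For arbitrary $N,T\to\infty$,
with $p=q/\bq\in(0,1)$ and an explicit constant $\sigma_e$,
\[
-\log\bb P(q_{N,T}\le q)\sim\inf_{0<r\le p}
\Big\{Nd\log\frac1r+T\sqrt N\,\sigma_e(1-p)\sqrt{\frac{1+r}{1-r}}\Big\}.
\]
The first term is the cost of placing a fraction $1-r^2$ of the energy on
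one particle, which cools all the others. The second is the cost of keeping
that particle from colliding for as long as needed.

The proofs rest on two auxiliary estimates. The first bounds exponential
moments uniformly in $T$. Studying the number of jumps through a
self-adjoint tilted generator is standard, see e.g.\ \cite{GJ}, and the
limit we find is of Hartree type, as for mean field bosons \cite{LNR}; our
proof is a direct Schur test. The second estimate is a Lyapunov inequality
which gives the sharp cost of storing energy in fast particles.

For currents of diffusive systems, the optimality of time independent
paths is the additivity principle of \cite{BD}. Its failure by
convexification is discussed in \cite{BDGJL}, and the exchange of limits in
\cite{BGL}. For $T\gg\sqrt N$ our second order rate is linear in $q$,
which is reminiscent of the phase coexistence in kinetically constrained
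models \cite{BT,BLT}. Collision counts in the hard sphere gas are studied
in the physics literature in \cite{VWT}.

\section{Background and results}

\subsection*{Microscopic model}
Fix $d\ge2$ and $e>0$. A collision is a point $(v,v_*,\omega)$ of
$\mc X=\bb R^d\times\bb R^d\times\bb S_{d-1}$, with outgoing velocities and
kernel
\[
v'=v-((v-v_*)\cdot\omega)\omega,\quad
v_*'=v_*+((v-v_*)\cdot\omega)\omega,\quad
B=\tfrac12|(v-v_*)\cdot\omega|.
\]
The involution $\Upsilon(v,v_*,\omega)=(v',v_*',\omega)$ preserves $B$ and,
for fixed $\omega$, is an orthogonal map of $\bb R^{2d}$. Let $\de\omega$
be the Haar measure on the sphere and $b=\frac12\int|\omega_1|\de\omega$, so
that $\int B\de\omega=b|v-v_*|$. We write $\phi,\phi_*,\phi',\phi_*'$ for
the values of $\phi$ at the four velocities, and
$\bar\nabla\phi=\phi'+\phi_*'-\phi-\phi_*$.

Let $\Sigma_e^N$ be the sphere of the $\bs v\in(\bb R^d)^N$ with
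$\sum_iv_i=0$ and $\sum_i|v_i|^2=2eN$, and let $\alpha^N$ be the uniform
probability on it. The Kac walk has generator
\[
\mc L_N\Psi(\bs v)=\frac1N\sum_{i<j}\int\!\de\omega\,B(v_i,v_j,\omega)
\big[\Psi(T_{ij}^\omega\bs v)-\Psi(\bs v)\big],
\]
where $T_{ij}^\omega$ replaces $(v_i,v_j)$ by the outgoing velocities. It
is reversible with respect to $\alpha^N$. We denote by $\bb P^N_\nu$ its
law with initial distribution $\nu$, and set $\bb P^N=\bb P^N_{\alpha^N}$.
If $\mc N_T$ is the number of collisions in $[0,T]$, then
$q_{N,T}=\mc N_T/(NT)$.

The energy of a measure $\pi$ on $\bb R^d$ is $\pi(|v|^2/2)$. The set $\Pe$
of centred probabilities with energy at most $e$ is compact in the weak
topology. It contains the empirical measure
$\pi^N=N^{-1}\sum_i\delta_{v_i}$, whose value at time $t$ is denoted by
$\pi^N_t$. The centred Maxwellian of energy $e$ is $M_e$. Dirac masses are
regarded as degenerate Maxwellians.

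For a finite measure $\pi$ with finite energy define
\[
Q^\pi=\tfrac12B\,\pi(\de v)\pi(\de v_*)\de\omega,\qquad
H^\pi=\sqrt{Q^\pi\,(Q^\pi\circ\Upsilon)},
\]
where the geometric mean is computed with densities with respect to any
dominating measure, and set
\[
R_2(\pi)=Q^\pi(1),\qquad R_4(\pi)=H^\pi(1).
\]
If $\pi$ has density $f$ then $R_4(\pi)=\frac12\int B\sqrt{ff_*f'f_*'}$, as
in \cite{BBBH}. We put $\bq=R_2(M_e)$ and $\hat q_e=\sup_{\Pe}R_4$. By the
Cauchy--Schwarz inequality, $R_4\le R_2\le b\sqrt e$ on $\Pe$.

\subsection*{The rate function for large times}
A path is a pair $(\bs\pi,\bs Q)$, with $\bs\pi\in C([0,T];\Pe)$ and
$\bs Q$ a finite measure on $[0,T]\times\mc X$, such that
$\pi_t(\phi)-\pi_0(\phi)=\bs Q(1_{[0,t]}\bar\nabla\phi)$ for all $t$ and
all test functions $\phi$. With $\bs Q^\pi=\de t\,Q^{\pi_t}$, its cost is
\[
J_{e,T}(\bs\pi,\bs Q)=\int(\rho\log\rho-\rho+1)\de\bs Q^\pi,\qquad
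\rho=\frac{\de\bs Q}{\de\bs Q^\pi},
\]
and is infinite if $\rho$ does not exist. (In \cite{BBBH} a collision is
recorded by its incoming and outgoing pairs of velocities. We will test
$\bs Q$ only on functions of these unordered pairs, so the difference is
immaterial.) For $q>0$ set
\begin{align*}
i_e(q)&=\inf\big\{T^{-1}J_{e,T}(\bs\pi,\bs Q):\ T>0,\
\pi_0=\pi_T=M_e,\ \bs Q(1)=Tq\big\},\\
i_e^+(q)&=\inf\Big\{q\log\frac q{R_4(\pi)}-q+R_2(\pi):\
\pi\in\Pe\text{ with a density}\Big\},
\end{align*}
and $i_e(0)=\liminf_{q\downarrow0}i_e(q)$. By \cite[Theorem 2.3]{BBBH},
$i_e$ is the $\Gamma$-limit of the finite time rate functions divided by
$T$. We use two facts from that paper, only in order to identify our rate
function with $i_e$.
\begin{itemize}
\item[(F1)] The function $i_e$ is convex and continuous, vanishes on
$[0,\bq]$, and satisfies $i_e\le i_e^+$ on $[\bq,\infty)$
\cite[Proposition 2.2, Theorem 2.5]{BBBH}.
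\item[(F2)] If $\pi_0=\pi_T=M_e$ and $J_{e,T}(\bs\pi,\bs Q)<\infty$, then
each $\pi_t$ has a density and
$J_{e,T}(\bs\pi,\bs Q)=J_{e,T}(\bs\pi,\bs Q\circ\Upsilon)$
\cite[Proposition 3.1]{BBBH}.
\end{itemize}

\subsection*{Main results}
For $s\in\bb R$ and $q\ge0$ define
\begin{equation}\label{lambda}
\lambda_e(s)=\sup_{\pi\in\Pe}\big\{\ee^sR_4(\pi)-R_2(\pi)\big\},\qquad
I_e(q)=\sup_{s\in\bb R}\big\{sq-\lambda_e(s)\big\}.
\end{equation}

\begin{theorem}\label{t:rate}
We have $i_e=I_e$ on $[0,\infty)$. Moreover $i_e(q)>0$ if and only if
$q>\bq$, and on $[\bq,\infty)$ the function $i_e$ is the convex envelope of
$i_e^+$.
\end{theorem}

From now on, $N,T\to\infty$ refers to an arbitrary sequence of pairs
$(N,T)$ along which both coordinates diverge. We allow initial
distributions $\nu^N$ such that, for some constant $C$,
\begin{equation}\label{init}
\ee^{-CN}\le\frac{\de\nu^N}{\de\alpha^N}\le\ee^{CN}.
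\end{equation}
This covers the conditioned product measures of
\cite[Assumption 2.1]{BBBH}. Indeed their density with respect to
$\alpha^N$ is proportional to $\prod_im(v_i)$, where $m$ is bounded and
$m(v)\ge c^{-1}\ee^{-c|v|^2}$.

\begin{theorem}\label{t:ldp}
Assume \eqref{init}. As $N,T\to\infty$, the variables $q_{N,T}$ satisfy the
large deviation principle with speed $NT$ and rate function $i_e$. That is,
for $F\subset[0,\infty)$ closed and $O\subset[0,\infty)$ open,
\begin{align*}
\limsup\frac1{NT}\log\bb P^N_{\nu^N}(q_{N,T}\in F)&\le-\inf_Fi_e,\\
\liminf\frac1{NT}\log\bb P^N_{\nu^N}(q_{N,T}\in O)&\ge-\inf_Oi_e.
\end{align*}
\end{theorem}

Since the sequence is arbitrary, the same bounds hold for both iterated
limits.

For the second order asymptotics, let $\sigma_e=b\sqrt{2e}$ and
$\psi(r)=\sqrt{(1+r)/(1-r)}$. Given $a\in[0,1]$, define for $p\in(0,1)$
\begin{equation}\label{j}
j_{e,a}(p\bq)=\inf_{0<r\le p}
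\Big\{(1-a)\,d\log\frac1r+a\,\sigma_e(1-p)\psi(r)\Big\}.
\end{equation}
We complete the definition by $j_{e,a}(0)=\lim_{q\downarrow0}j_{e,a}(q)$,
$j_{e,a}(\bq)=0$, and $j_{e,a}=+\infty$ on $(\bq,\infty)$.

\begin{theorem}\label{t:second}
Let $N,T\to\infty$ with $T/(T+\sqrt N)\to a$. Under $\bb P^N$ the variables
$q_{N,T}$ satisfy the large deviation principle with speed $N+T\sqrt N$ and
rate function $j_{e,a}$.
\end{theorem}

For $T\ll\sqrt N$ the speed is $N$ and $j_{e,0}(q)=d\log(\bq/q)$ on
$[0,\bq]$. This is the function of \cite[Theorem 2.6]{BBBH}, now with the
matching lower bound. For $T\gg\sqrt N$, in particular if $T$ diverges
first, the speed is $T\sqrt N$ and $j_{e,1}(q)=\sigma_e(1-q/\bq)$ on
$[0,\bq]$. In this last regime the theorem extends at once to all initial
distributions satisfying \eqref{init}.

Our last result concerns the optimality of time independent paths.

\begin{theorem}\label{t:static}
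The function $\lambda_e$ is differentiable on $(0,\infty)$ outside a finite
set. There is a finite, possibly empty, union $E$ of bounded open intervals
with $\overline E\subset(\bq,\infty)$, such that $i_e=i_e^+$ on
$[\bq,\infty)\setminus E$. Furthermore
\[
\int_E\frac{\de q}q\le\log\frac{\hat q_e}{\bq}
\le\log\frac{\sqrt{d/2}\;\Gamma(d/2)}{\Gamma((d+1)/2)} .
\]
\end{theorem}

For $d=3$ the last bound is less than $0.082$. The set $E$ would be empty
if the maximiser in \eqref{lambda} were unique for every $s>0$. We prove
uniqueness only for small $s$.

\section{The static variational problem}

The functionals $R_2$ and $R_4$ are translation invariant, homogeneous of
degree two in the mass, and homogeneous of degree one under dilations of
the velocities. Let $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$\mc Y=L^2(\langle v\rangle\de v)$. Since
$B\le C\langle v\rangle\langle v_*\rangle$, the Cauchy--Schwarz inequality
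gives
\begin{equation}\label{four}
\int B\,|u_1u_{2*}u_3'u_{4*}'|+\int B\,|u_1u_2u_{3*}u_{4*}|
\le C\prod_{i=1}^4\|u_i\|_{\mc Y}.
\end{equation}
In particular $R_2$ and $R_4$ are continuous functions of
$\sqrt f\in\mc Y$. For $F\in C_{\rm b}(\mc X)$, the map
$\pi\mapsto Q^\pi(F)$ is continuous on $\Pe$, because $|v|$ is uniformly
integrable. We call a function $G$ on $\mc X$ \emph{odd} if
$G\circ\Upsilon=-G$.

\begin{lemma}\label{l:dual}
Let $\pi\ne0$ be a finite measure with finite energy. For $G$ bounded and
odd,
\begin{equation}\label{square}
Q^\pi(\ee^G)-R_4(\pi)=\frac12\int\Big(\ee^{G/2}\sqrt{\de Q^\pi}
-\ee^{-G/2}\sqrt{\de Q^\pi\circ\Upsilon}\Big)^2 .
\end{equation}
Moreover $R_4(\pi)=\inf_GQ^\pi(\ee^G)$, over the odd $G\in C_{\rm b}(\mc X)$.
Hence $R_4$ is upper semicontinuous on $\Pe$. Finally, the following are
equivalent: $R_4(\pi)=R_2(\pi)$; $Q^\pi$ is $\Upsilon$-invariant; $\pi$ is
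a multiple of a Maxwellian.
\end{lemma}

\begin{proof}
Identity \eqref{square} follows by expanding the square. Let
$\mu=Q^\pi+Q^\pi\circ\Upsilon$ and $p=\de Q^\pi/\de\mu$, chosen so that
$p\circ\Upsilon=1-p$. The function
$G_n=\frac12\log\frac{1-p+1/n}{p+1/n}$ is bounded and odd, and
\[
Q^\pi(\ee^{G_n})\le\int\sqrt{p(1-p+1/n)}\de\mu\longrightarrow R_4(\pi).
\]
Approximating $G_n$ in $L^1(\mu)$ by continuous functions with the same
bound, and taking odd parts, gives the dual formula.

The first equivalence is \eqref{square} with $G=0$. Suppose that $Q^\pi$ is
invariant. Since $\Upsilon$ is the identity on $\{B=0\}$, the measure
$\pi\otimes\pi\otimes\de\omega$ is invariant as well. By orthogonality this
property passes to the convolution of $\pi$ with an isotropic Gaussian. The
density $f$ of the convolution is smooth, positive, and satisfies
$ff_*=f'f_*'$. It is therefore a multiple of a Maxwellian
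\cite[\S\S3.1--3.2]{CIP}. Taking Fourier transforms, so is $\pi$. The
converse is clear.
\end{proof}

We call $\mu\in\Pe$ \emph{regular} if it has energy $e$ and $\mu=h^2M$,
where $M$ is a nondegenerate Maxwellian and $\log h\in C_{\rm b}(\bb R^d)$.

\begin{lemma}\label{l:reg}
If $\pi\in\Pe$ has energy $e$, there are regular $\mu_n$ such that
$R_2(\mu_n)\to R_2(\pi)$ and $R_4(\mu_n)\to R_4(\pi)$.
\end{lemma}

\begin{proof}
Let $\pi_\delta$ be the convolution of $\pi$ with the centred Gaussian of
covariance $\delta\,\mathrm{Id}$. As $\delta\to0$ we have
$R_2(\pi_\delta)\to R_2(\pi)$ and, by the dual formula,
$\limsup R_4(\pi_\delta)\le R_4(\pi)$. For $G$ bounded and odd, let $\phi$
be the Gaussian convolution of $B\ee^G$ in the variables $(v,v_*)$. Then
$\phi\circ\Upsilon$ is the convolution of $B\ee^{-G}$. The Cauchy--Schwarz
inequality and the convexity of $B$ in $(v,v_*)$ give
$\phi\cdot(\phi\circ\Upsilon)\ge B^2$. With
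$P=\frac12\pi\otimes\pi\otimes\de\omega$,
\[
Q^{\pi_\delta}(\ee^G)
=\tfrac12\big[P(\phi)+(P\circ\Upsilon)(\phi\circ\Upsilon)\big]
\ge\int B\sqrt{\de P\,\de P\circ\Upsilon}=R_4(\pi).
\]
Thus $R_4(\pi_\delta)\to R_4(\pi)$. Next approximate the square root of the
density of $\pi_\delta$, in $L^2(\langle v\rangle^2\de v)$, by
$g+\ve\sqrt{M_e}$ with $0\le g\in C_{\rm c}(\bb R^d)$ and $\ve>0$, and use
\eqref{four}. Finally restore mass, momentum and energy by a
multiplication, a translation and a dilation, all close to the identity.
\end{proof}

By Lemma~\ref{l:dual} the supremum defining $\lambda_e$ is attained. We
write $\lambda'_\pm$ for the one-sided derivatives of this convex function.

\begin{lemma}\label{l:lambda}
\leavevmode
\begin{itemize}
\item[(i)] $\lambda_e(s)=0$ for $s\le0$, and $\lambda_e(s)\ge(\ee^s-1)\bq$.
For $s>0$ every maximiser has energy $e$ and satisfies $R_4\ge\bq$.
\item[(ii)] For $s>0$ there are maximisers $\pi_\pm$ with
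$\lambda'_\pm(s)=\ee^sR_4(\pi_\pm)$. Also $\lambda'_+(0)=\bq$.
\item[(iii)] $I_e$ is finite, continuous and nondecreasing, and vanishes
exactly on $[0,\bq]$. Each $q>\bq$ lies in an interval
$[\lambda'_-(s),\lambda'_+(s)]$ with $s>0$, and on this interval
$I_e(q)=sq-\lambda_e(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $R_4\le R_2$ and test with $\delta_0$ and $M_e$. If $s>0$ the
maximum is positive, so a maximiser with energy less than $e$ could be
improved by a dilation.

For (ii), fix $s\ge0$ and let $s_n$ be points of differentiability tending
to $s$ from one side. If $\pi_n$ is a maximiser at $s_n$, then
$\lambda_e'(s_n)=\ee^{s_n}R_4(\pi_n)=\lambda_e(s_n)+R_2(\pi_n)$. A cluster
point $\pi$ of $\pi_n$ is a maximiser at $s$ by upper semicontinuity. The
one-sided derivative is thus $\lambda_e(s)+R_2(\pi)=\ee^sR_4(\pi)$. For
$s=0$ the measure $\pi$ is a Maxwellian in $\Pe$, so
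$\lambda'_+(0)\le\bq$. The opposite inequality follows from (i).

Item (iii) follows from (i) and (ii) by convex duality.
\end{proof}

We will also need a version of Povzner's inequality \cite{Po}.

\begin{lemma}\label{l:pov}
For each $A\ge1$ there are $c,C>0$ such that
\[
Q^\pi\big(W\,\bar\nabla|v|^4\big)\le C-c\,\pi(|v|^5)
\]
for all Borel $W\colon\mc X\to[1/A,A]$ and all $\pi\in\Pe$ with finite
fifth moment.
\end{lemma}

\begin{proof}
Conservation of energy gives
$\bar\nabla|v|^4=2|v|^2|v_*|^2-2|v'|^2|v_*'|^2$, and
$Q^\pi(|v|^2|v_*|^2)\le2be\,\pi(|v|^3)$. On the set $|v-v_*|=1$, the
function $\int B|v'|^2|v_*'|^2\de\omega$ is continuous, positive, and
diverges at infinity. By homogeneity it is therefore at least
$c|v-v_*|^5$ everywhere. Since $\pi$ is centred, Jensen's inequality yields
$Q^\pi(|v'|^2|v_*'|^2)\ge\frac c2\pi(|v|^5)$. We conclude by using
$|v|^3\le\ve|v|^5+C_\ve$.
\end{proof}

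\section{Reversibility and exponential moments}

\begin{proposition}\label{p:exp}
Fix $s\in\bb R$, $V\in C(\Pe)$ and $\ve>0$. There is $N_0$ such that, for
all $N\ge N_0$ and all $T>0$,
\[
\frac1{NT}\log\bb E^N\exp\Big\{s\mc N_T+N\int_0^TV(\pi^N_t)\de t\Big\}
\le\max_{\Pe}\big\{\ee^sR_4-R_2+V\big\}+\ve .
\]
\end{proposition}

\begin{proof}
Denote the maximum by $m$, and let
\[
K\Psi(\bs v)=\frac1{2N}\sum_{i,j}\int\!\de\omega\,
B(v_i,v_j,\omega)\,\Psi(T_{ij}^\omega\bs v).
\]
Then $\mc L_N=K-NR_2(\pi^N)$. By the Feynman--Kac formula the expectation
equals $\langle1,\ee^{T\mc H}1\rangle$, where
$\mc H=\ee^sK+N(V-R_2)(\pi^N)$ is bounded and self-adjoint on
$L^2(\alpha^N)$. It suffices to show that $\mc H\le N(m+\ve)$ for large $N$.

By Lemma~\ref{l:dual} and compactness, there are a finite open cover
$(U_k)$ of $\Pe$ and odd functions $G_k\in C_{\rm b}(\mc X)$ such that
\begin{equation}\label{cover}
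\ee^sQ^\pi(\ee^{G_k})-R_2(\pi)+V(\pi)<m+\ve/2\qquad\text{for }\pi\in U_k .
\end{equation}
Let $(\chi_k)$ be a continuous partition of unity subordinate to $(U_k)$.
Given $i,j,\omega$, write $\bs v'=T_{ij}^\omega\bs v$ and
$\bar\chi_k=\frac12[\chi_k(\pi^N(\bs v))+\chi_k(\pi^N(\bs v'))]$. Since
$\sum_k\bar\chi_k=1$, for real $\Psi$ we have
\[
\Psi(\bs v)\Psi(\bs v')\le\frac12\sum_k\bar\chi_k
\big[\ee^{G_k}\Psi(\bs v)^2+\ee^{-G_k}\Psi(\bs v')^2\big],
\]
with $G_k$ evaluated at $(v_i,v_j,\omega)$. The map $\bs v\mapsto\bs v'$
preserves $\alpha^N$, $B$ and $\bar\chi_k$, and changes the sign of $G_k$.
The two terms in the bracket thus give the same contribution to
$\langle\Psi,K\Psi\rangle$. A collision moves only two atoms of $\pi^N$, so
by uniform continuity $\bar\chi_k=\chi_k(\pi^N(\bs v))+o(1)$, uniformly as
$N\to\infty$. Hence
\[
\langle\Psi,K\Psi\rangle\le N\int\!\de\alpha^N\,\Psi^2
\Big[\sum_k\chi_k(\pi^N)\,Q^{\pi^N}(\ee^{G_k})+o(1)\Big],
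\]
and \eqref{cover} concludes the proof.
\end{proof}

\begin{corollary}\label{c:tails}
The following bounds hold for all $T>0$, once $N$ exceeds a threshold which
does not depend on $T$.
\begin{itemize}
\item[(i)] For $q>\bq$ and $\ve>0$, we have
$\bb P^N(q_{N,T}\ge q)\le\ee^{-NT(I_e(q)-\ve)}$.
\item[(ii)] Let $V\in C(\Pe)$ satisfy $V\le R_2$ on the Maxwellians in
$\Pe$, and let $\delta>0$. For some $c>0$ depending only on $V$ and
$\delta$,
\[
\bb P^N\Big(q_{N,T}\le\frac1T\int_0^TV(\pi^N_t)\de t-\delta\Big)
\le\ee^{-cNT}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Item (i) is Chebyshev's inequality with the value of $s$ given by
Lemma~\ref{l:lambda}(iii). For (ii), apply Proposition~\ref{p:exp} to $-s$
and $sV$, with $s>0$ small. We have
\[
\ee^{-s}R_4-R_2+sV=s(V-R_2)-\ee^{-s}(R_2-R_4)+O(s^2).
\]
The compact set $\{V-R_2\ge\delta/4\}$ contains no Maxwellian. On it, the
lower semicontinuous function $R_2-R_4$ is bounded below by a positive
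constant. For small $s$ the right hand side is thus at most $s\delta/2$ on
$\Pe$, and Chebyshev's inequality applies again.
\end{proof}

We record an elementary property of $\alpha^N$. Let
$S\subset\{1,\dots,N\}$ have $N-n$ elements, $1\le n\le N-2$, and let
$\bar v_S$ be the mean of the velocities in $S$. The sum
$\sum_{i\in S}|v_i-\bar v_S|^2$ is the squared norm of the projection of
$\bs v$ on a subspace of dimension $d(N-n-1)$, while $\Sigma^N_e$ is a
sphere in a space of dimension $d(N-1)$. Therefore, under $\alpha^N$,
\begin{equation}\label{beta}
Y_S:=\frac1{2eN}\sum_{i\in S}|v_i-\bar v_S|^2\ \sim\
\mathrm{Beta}\Big(\frac{d(N-n-1)}2,\frac{dn}2\Big).
\end{equation}
For $S=\{2,\dots,N\}$ we have $|v_1|^2=2e(N-1)(1-Y_S)$. In particular
$\sup_N\alpha^N(|v_1|^4)<\infty$.

\section{First order asymptotics}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
\leavevmode
\subsubsection*{Step 1. Lower bound}
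We use the test function from the proof of \cite[Theorem 2.5]{BBBH}, but do
not estimate $R_4$ and $R_2$ separately. Take a path of finite cost with
$\pi_0=\pi_T=M_e$ and $\bs Q(1)=Tq$, and let $f$ be the density of $\pi_t$.
Let $G$ be the truncation to $[-n,n]$ of $\frac12\log(f'f_*'/ff_*)$, set to
zero where both products vanish. Young's inequality gives
$J_{e,T}(\bs\pi,\bs Q)\ge\bs Q(F)-\bs Q^\pi(\ee^F-1)$ for bounded $F$. Apply
this with $F=s+G$ to both $\bs Q$ and $\bs Q\circ\Upsilon$, and take the
average. Since $G$ is odd, (F2) yields
\[
J_{e,T}(\bs\pi,\bs Q)\ge sTq-\bs Q^\pi(\ee^{s+G}-1).
\]
Now $ff_*\ee^G\le\sqrt{ff_*f'f_*'}+\ee^{-n}ff_*$. Letting $n\to\infty$,
\[
J_{e,T}(\bs\pi,\bs Q)\ge sTq-\int_0^T(\ee^sR_4-R_2)(\pi_t)\de t
\ge T\big(sq-\lambda_e(s)\big).
\]
Hence $i_e\ge I_e$.

\subsubsection*{Step 2. Upper bound}
Both functions vanish on $[0,\bq]$. Let $s>0$ and
$q=\lambda'_\pm(s)=\ee^sR_4(\pi_\pm)$. Then
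\[
q\log\frac q{R_4(\pi_\pm)}-q+R_2(\pi_\pm)=sq-\lambda_e(s)=I_e(q).
\]
By Lemma~\ref{l:reg}, $i_e^+(q)\le I_e(q)$. Together with (F1) and Step~1
this gives
\begin{equation}\label{ends}
i_e=i_e^+=I_e\qquad\text{at $\bq$ and at all points $\lambda'_\pm(s)$, $s>0$.}
\end{equation}
On $[\lambda'_-(s),\lambda'_+(s)]$ the function $I_e$ is affine and $i_e$
is convex, so $i_e\le I_e$ there. These intervals cover $(\bq,\infty)$,
whence $i_e=I_e$. The same argument shows that every convex minorant of
$i_e^+$ on $[\bq,\infty)$ is at most $I_e$. The positivity statement is in
Lemma~\ref{l:lambda}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
Since $T\to\infty$, by \eqref{init} we may take $\nu^N=\alpha^N$. The upper
bound follows from Corollary~\ref{c:tails}(i), as $I_e$ is nondecreasing
and vanishes on $[0,\bq]$.

Suppose that the open set $O$ meets $[0,\bq]$; it then meets $(0,\bq)$.
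Every subsequence has a further subsequence to which
Theorem~\ref{t:second} applies; the proof of that theorem does not use the
present section. Since $j_{e,a}$ is finite on $(0,\bq)$ and
$N+T\sqrt N=o(NT)$, the lower bound follows. It remains to prove the lower
bound at a point $q\in O$ with $q>\bq$.

\subsubsection*{Step 1. Change of dynamics}
Fix $\ve>0$, and choose $s>0$ such that $q$ lies between
$\ee^sR_4(\pi_-)$ and $\ee^sR_4(\pi_+)$, as in Lemma~\ref{l:lambda}. By
Lemma~\ref{l:reg} there are regular measures $\mu_k=h_k^2M^{(k)}$ and
weights $\theta_k>0$, $k=1,2$, with $\theta_1+\theta_2=1$, such that
\begin{equation}\label{choice}
\begin{aligned}
\tilde q&:=\ee^s\sum_k\theta_kR_4(\mu_k)\in O,\\
\tilde I&:=s\tilde q-\sum_k\theta_k(\ee^sR_4-R_2)(\mu_k)\le I_e(q)+\ve .
\end{aligned}
\end{equation}
Split $[0,T]$ into consecutive intervals $\Delta_k$ of length $\theta_kT$,
and put
\[
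W_k=\frac{h_k'h_{k*}'}{h_kh_{k*}},\qquad \Lambda_k(\pi)=Q^\pi(W_k).
\]
The function $\Lambda_k$ is continuous on $\Pe$, and
$\Lambda_k(\mu_k)=R_4(\mu_k)$. Let $\tilde{\bb P}$ be the law of the walk
which starts from $\alpha^N$ and has collision kernel $\ee^sW_kB$ during
$\Delta_k$. The sum of $\log W_k$ over the collisions in $\Delta_k$ is the
increment of $\sum_i\log h_k(v_i)$. Girsanov's formula therefore reads
\begin{equation}\label{girs}
\log\frac{\de\tilde{\bb P}}{\de\bb P^N}
=s\mc N_T-N\sum_k\int_{\Delta_k}(\ee^s\Lambda_k-R_2)(\pi^N_t)\de t+O(N),
\end{equation}
with a deterministic bound on the remainder.

\subsubsection*{Step 2. Detailed balance in the limit}
Let $\vartheta_k$ be a cluster point of the probabilities
$|\Delta_k|^{-1}\int_{\Delta_k}\tilde{\bb P}(\pi^N_t\in\cdot\,)\de t$ on
$\Pe$. A similar time average is used in \cite[Lemma 6.1]{BBBH}. We will
show that $\vartheta_k=\delta_{\mu_k}$.

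The dynamics in $\Delta_1$ is reversible with respect to
$\prod_ih_1(v_i)^2\,\alpha^N$. Hence, at the start of either interval, the
configuration has density at most $\ee^{CN}$ with respect to $\alpha^N$. By
Girsanov's formula on $\Delta_k$ and Proposition~\ref{p:exp}, for
$V\in C(\Pe)$,
\[
\limsup\frac1{N|\Delta_k|}\log\tilde{\bb E}
\exp\Big\{N\int_{\Delta_k}V(\pi^N_t)\de t\Big\}
\le\max_{\Pe}\big\{V-\ee^s(\Lambda_k-R_4)\big\}.
\]
By Jensen's inequality, $\int V\de\vartheta_k$ obeys the same bound. As
$\log W_k$ is odd, $\Lambda_k-R_4$ is nonnegative and lower semicontinuous.
Letting $V$ increase to $\ee^s(\Lambda_k-R_4)$, we find that
$\Lambda_k(\pi)=R_4(\pi)$ for $\vartheta_k$-almost every $\pi$. By
\eqref{square} this means that
\[
W_kQ^\pi=h_kh_{k*}h_k'h_{k*}'\,Q^{\pi/h_k^2}
\]
is $\Upsilon$-invariant. By Lemma~\ref{l:dual}, $\pi/h_k^2$ is then a
multiple of a Maxwellian.

\subsubsection*{Step 3. No energy is lost}
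Lemma~\ref{l:pov} gives
$\frac{\de}{\de t}\tilde{\bb E}\,\pi^N_t(|v|^4)\le
C-c\,\tilde{\bb E}\,\pi^N_t(|v|^5)$. The initial fourth moment is bounded
by \eqref{beta}, so
\[
\frac1T\int_0^T\tilde{\bb E}\,\pi^N_t(|v|^5)\de t\le C .
\]
It follows that $\int\pi(|v|^2\wedge R^2)\,\vartheta_k(\de\pi)\ge2e-CR^{-3}$
for every $R$. Thus $\vartheta_k$-almost every $\pi$ has energy $e$, and in
particular is not a Dirac mass. For such $\pi$, Step~2 shows that
$\log(\de\pi/\de\mu_k)$ is a linear combination of $1$, $v$ and $|v|^2$.
Hence $\int\log(\de\pi/\de\mu_k)\de(\pi-\mu_k)=0$, which forces
$\pi=\mu_k$.

\subsubsection*{Step 4. Conclusion}
Since $\vartheta_k=\delta_{\mu_k}$ for every cluster point, for each
$\Phi\in C(\Pe)$ we have
$|\Delta_k|^{-1}\int_{\Delta_k}\Phi(\pi^N_t)\de t\to\Phi(\mu_k)$ in
$\tilde{\bb P}$-probability. The compensated count
$\mc N_T-N\ee^s\sum_k\int_{\Delta_k}\Lambda_k(\pi^N_t)\de t$ has mean zero
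and variance $O(NT)$. Recalling \eqref{choice} and \eqref{girs},
\[
q_{N,T}\to\tilde q,\qquad
\frac1{NT}\log\frac{\de\tilde{\bb P}}{\de\bb P^N}\to\tilde I
\]
in $\tilde{\bb P}$-probability. Therefore
$\bb P^N(q_{N,T}\in O)\ge\frac12\ee^{-NT(I_e(q)+2\ve)}$ eventually.
\end{proof}

\section{Second order asymptotics}

For $R>0$ define the continuous function $r_R\colon\Pe\to[0,1]$ by
\[
r_R(\pi)^2=\frac1{2e}\,\pi\big(|v|^2\wedge R^2\big).
\]
The next two lemmas bound the cost of keeping $r_R$ below one for some
time, and the cost of making it small at one instant.

\begin{lemma}\label{l:lyap}
For each $\delta>0$ there are $C,R_0$ such that, for all $R\ge R_0$, $N$,
$T$, and all initial configurations $\bs v\in\Sigma^N_e$,
\[
\bb E^N_{\bs v}\exp\Big\{\sqrt N\int_0^T
\Big(\sigma_e\sqrt{1-r_R(\pi^N_t)^2}-\delta\Big)\de t\Big\}\le\ee^{C\sqrt N}.
\]
\end{lemma}

\begin{proof}
We use parameters $A$ and $L$, to be chosen, and take $R>L$. Let
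$\chi(v)=|v|^2/(2L)$ for $|v|\le L$ and $\chi(v)=|v|-L/2$ otherwise. This is
an increasing concave function of $|v|^2$, with $\chi(0)=0$ and
$|v|-L/2\le\chi(v)\le\min\{|v|,|v|^2/(2L)\}$. Set
\[
\Phi(\bs v)=\exp\Big\{-\frac A{\sqrt N}\sum_i\chi(v_i)\Big\}.
\]
Then $\ee^{-A\sqrt{2eN}}\le\Phi\le1$ and
\begin{equation}\label{LPhi}
\frac{\mc L_N\Phi}\Phi
=N\,Q^{\pi^N}\big(\ee^{-A\bar\nabla\chi/\sqrt N}-1\big).
\end{equation}

\subsubsection*{Step 1. Collisions which increase $\Phi$}
Suppose $|v_*|\le|v|$. By subadditivity in $|v|^2$ and conservation of
energy, $\chi'+\chi_*'\ge\chi$, so $\bar\nabla\chi\ge-\chi_*$. If
$|v|\le L/2$ then $\bar\nabla\chi=0$. Thus
\[
(\bar\nabla\chi)_-\le\frac{|v_*|^2}{2L}\,1_{\{|v|>L/2\}},\qquad
Q^{\pi^N}\big((\bar\nabla\chi)_-\big)\le\frac{8be^2}{L^2}.
\]
Also $(\bar\nabla\chi)_-\le|v_*|\le\sqrt{2eN}$ on $\Sigma^N_e$. Since
$\ee^x-1\le x\ee^x$, these collisions contribute at most
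$8be^2A\ee^{A\sqrt{2e}}L^{-2}\sqrt N$ to \eqref{LPhi}.

\subsubsection*{Step 2. Collisions which decrease $\Phi$}
We keep only those with $|v|>R$ and $|v_*|\le L$. Put
$t=\omega\cdot v/|v|$, $\eta=2L/R$ and $\gamma(t)=|t|+\sqrt{1-t^2}-1$. A
collision exchanges the components along $\omega$, so
$|v'|\ge|v|\sqrt{1-t^2}$ and $|v_*'|\ge|v||t|$. Hence
\[
\bar\nabla\chi\ge|v|(\gamma(t)-\eta),\qquad B\ge\tfrac12|v|(|t|-\eta).
\]
Define, for $y\ge0$,
\[
\beta_\eta(y)=\frac12\int(|\omega_1|-\eta)_+
\big(1-\ee^{-y(\gamma(\omega_1)-\eta)_+}\big)\de\omega .
\]
At least $N(1-2e/L^2)$ particles have speed at most $L$. With
$x_i=|v_i|1_{\{|v_i|>R\}}/\sqrt N$, the contribution to \eqref{LPhi} is
therefore at most
\[
-(1-2e/L^2)\sqrt N\sum_ix_i\,\beta_\eta(Ax_i).
\]
Let $X^2=\sum_ix_i^2\le2e$. As $\beta_\eta$ is concave and vanishes at
zero, $X\beta_\eta(Ax_i)\ge x_i\beta_\eta(AX)$. The last sum is thus at
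least $X\beta_\eta(AX)$.

\subsubsection*{Step 3. Choice of the parameters}
Since $\gamma(\omega_1)>0$ almost everywhere, $X\beta_0(AX)\to bX$ as
$A\to\infty$, uniformly in $X\in[0,\sqrt{2e}]$. For fixed $A$ we have
$\beta_\eta(AX)\to\beta_0(AX)$ uniformly as $\eta\to0$. Choose $A$, then
$L$, then $R_0$ large. For $R\ge R_0$ we obtain
\[
-\frac{\mc L_N\Phi}\Phi\ge\sqrt N(bX-\delta)
\ge\sqrt N\Big(\sigma_e\sqrt{1-r_R(\pi^N)^2}-\delta\Big),
\]
where we used $X^2\ge2e(1-r_R^2)$. The lemma follows, with $C=A\sqrt{2e}$,
because $\Phi(\bs v(T))\exp\{-\int_0^T(\mc L_N\Phi/\Phi)\de t\}$ is a
martingale.
\end{proof}

\begin{lemma}\label{l:stat}
For $\rho\in(0,1]$,
\[
\limsup_{R\to\infty}\limsup_{N\to\infty}\frac1N
\log\alpha^N\big(r_R(\pi^N)\le\rho\big)\le d\log\rho .
\]
\end{lemma}

\begin{proof}
At most $n=\lceil2eN/R^2\rceil$ particles have speed larger than $R$. So
if $r_R\le\rho$, there is a set $S$ of $N-n$ indices with $Y_S\le\rho^2$.
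Let $k=d(N-n-1)/2$ and $l=dn/2\ge1$. By \eqref{beta} and a union bound, the
probability is at most
\[
\binom Nn\frac{\Gamma(k+l)}{\Gamma(k+1)\Gamma(l)}\,\rho^{2k}.
\]
We conclude by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
Write $j=j_{e,a}$ and $\ms V=N+T\sqrt N$. Then $N/\ms V\to1-a$,
$T\sqrt N/\ms V\to a$, and $\ms V=o(NT)$.

\subsubsection*{Step 1. Reduction to the lower tail}
The function $j$ is continuous and strictly decreasing on $(0,\bq]$. This
is explicit for $a=0,1$. For $0<a<1$, the infimum in \eqref{j} is attained
with $r$ locally bounded away from zero, the choice $r=p$ gives continuity
at $\bq$, and strict monotonicity follows from $\psi\ge1$. We will prove
\begin{equation}\label{tail}
\lim\frac1{\ms V}\log\bb P^N(q_{N,T}\le p\bq)=-j(p\bq),\qquad0<p<1 .
\end{equation}
By Corollary~\ref{c:tails}(i), the events $\{q_{N,T}\ge q\}$ with $q>\bq$
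are superexponentially unlikely at speed $\ms V$. With \eqref{tail}, this
gives the upper bound for closed sets. For $0<q_1<q_2<\bq$, strict
monotonicity and \eqref{tail} show that $\bb P^N(q_1<q_{N,T}\le q_2)$ has
rate $j(q_2)$. This gives the lower bound for open sets.

\subsubsection*{Step 2. Upper bound in \eqref{tail}}
Fix a small $\delta$ with $1/\delta\in\bb N$. Take $R$ so large that
Lemma~\ref{l:lyap} holds and that, for large $N$,
$\alpha^N(r_R\le\rho)\le\ee^{N(d\log\rho+\delta)}$ for
$\rho=\delta,2\delta,\dots,1$. Write $r_t=r_R(\pi^N_t)$.

A Maxwellian in $\Pe$ with energy $e'$ satisfies
$R_2=\bq\sqrt{e'/e}\ge\bq r_R$. By Corollary~\ref{c:tails}(ii), up to an
error $\ee^{-cNT}$ we may replace $\{q_{N,T}\le p\bq\}$ by the event
\[
\mc A=\Big\{\frac1T\int_0^Tr_t\de t\le p+\delta\Big\}.
\]
Let $\tau(\rho)$ be the fraction of time during which $r_t\le\rho$, and
let $\mc Z$ be the exponential in Lemma~\ref{l:lyap}. Given $\bs v(t)$, the
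future and the reversed past are independent Kac walks. Applying that lemma
to both and averaging over $t$,
\begin{equation}\label{both}
\bb E^N\big[\tau(\rho)\mc Z\big]\le\alpha^N(r_R\le\rho)\,\ee^{2C\sqrt N}.
\end{equation}

On $\mc A$, let $\rho$ be the least positive multiple of $\delta$ with
$\tau(\rho)\ge\delta$. Then $r_t\ge\rho-\delta$ except for a fraction of
time at most $\delta$, and so $\rho\le p+3\delta$. Since
$\sqrt{1-r^2}=(1-r)\psi(r)$ and $\psi$ is increasing,
\[
\frac1T\int_0^T\sqrt{1-r_t^2}\de t\ge(1-p-2\delta)\psi(\rho-\delta)
\ge(1-p-3\delta)\psi(\rho)-C_p\delta ,
\]
where $C_p$ does not depend on $\delta$. Summing over the possible values
of $\rho$ and using \eqref{both}, with a new constant $C_p$,
\begin{multline*}
\bb P^N(\mc A)\le\frac{\ee^{2C\sqrt N}}\delta\sum_{\rho\le p+3\delta}
\exp\Big\{N(d\log\rho+\delta)\\
-T\sqrt N\big[\sigma_e(1-p-3\delta)\psi(\rho)-C_p\delta\big]\Big\}.
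\end{multline*}
Hence $\limsup\ms V^{-1}\log\bb P^N(\mc A)\le-j((p+3\delta)\bq)+(1+C_p)\delta$.
We now let $\delta\to0$.

\subsubsection*{Step 3. Lower bound in \eqref{tail}}
Fix $r\in(0,p]$ and $\delta>0$, and set $\theta=(1-p)/(1-r)\in(0,1]$. Then
\[
\theta r+1-\theta=p,\qquad\theta\sqrt{1-r^2}=(1-p)\psi(r).
\]
Let $Y$ be the value of $Y_{\{2,\dots,N\}}$ at time zero. By \eqref{beta},
the event $\{r^2\le Y\le r^2+1/N\}$ has probability
$r^{dN}\ee^{O(\log N)}$. On this event, and until its first collision,
particle $1$ collides at rate
\[
\frac bN\sum_j|v_1-v_j|\le b\sqrt{|v_1|^2+2e}
\le\sigma_e\sqrt{N(1-r^2)}+\sigma_e .
\]
Let $\bb P'$ be the law of the stationary walk with the collisions of
particle $1$ suppressed. On the paths in $[0,\theta T]$ in which particle
$1$ does not collide, and for $Y$ as above,
\[
\frac{\de\bb P^N}{\de\bb P'}\ge
\exp\big\{-T\sqrt N\sigma_e(1-p)\psi(r)-\sigma_eT\big\}.
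\]
Under $\bb P'$ and given $v_1$, centre the other $N-1$ velocities and
rescale them to energy $e$ per particle. They form a stationary Kac walk on
$\Sigma_e^{N-1}$, with time multiplied by $\sqrt{(N-1)Y/N}=r+O(1/N)$. By
Corollary~\ref{c:tails}(i), with conditional probability at least $1/2$
they collide at most $N\theta T(r\bq+\delta)$ times in $[0,\theta T]$.

If $\theta<1$, stationarity and the same corollary show that the
$\bb P^N$-probability of more than $N(1-\theta)T(\bq+\delta)$ collisions in
$[\theta T,T]$ is at most $\ee^{-cNT}$, for some $c>0$. In all cases,
\[
\bb P^N(q_{N,T}\le p\bq+\delta)\ge
r^{dN}\ee^{-T\sqrt N\sigma_e(1-p)\psi(r)-o(\ms V)}-\ee^{-cNT}.
\]
The last term is negligible. Optimising in $r$ and using the continuity of
$j$, we obtain \eqref{tail}.
\end{proof}

\section{Time independent strategies}

It remains to prove Theorem~\ref{t:static}. For $\kappa\in[0,1]$ set
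\[
F_\kappa=R_4-\kappa R_2,\qquad\ell(\kappa)=\max_{\Pe}F_\kappa .
\]
The function $\ell$ is continuous, $\ell(\kappa)\ge(1-\kappa)\bq$, and
$\lambda_e(s)=\ee^s\ell(\ee^{-s})$ for $s\ge0$. Let
\[
\mc K=\big\{(\kappa,\pi)\in[0,1]\times\Pe:\
F_\kappa(\pi)=\ell(\kappa),\ R_2(\pi)\ge\bq\big\}.
\]
The last condition is automatic for $\kappa<1$, and for $\kappa=1$ it
selects $M_e$. As in Lemma~\ref{l:lambda}, all these measures have energy
$e$. The set $\mc K$ is compact, and $R_4=\ell+\kappa R_2$ is continuous on
it.

Let $w(v)=\frac34+\frac{|v|^2}{8e}$. If $\mu$ has mass $m$ and energy
$e'$, then by scaling and the arithmetic--geometric mean inequality,
\begin{equation}\label{hom}
F_\kappa(\mu)\le\ell(\kappa)\,m^{3/2}(e'/e)^{1/2}\le\ell(\kappa)\,\mu(w)^2 .
\end{equation}
Equality holds on $\mc K$. For $(\kappa,\pi)\in\mc K$ and bounded $\phi$,
take $\mu=(1+t\phi)\pi$ and differentiate at $t=0$. The four one-velocity
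marginals of $H^\pi$ coincide, so we obtain the Euler--Lagrange equation
\begin{equation}\label{EL}
H^\pi(\phi)=\kappa Q^\pi(\phi)+\ell(\kappa)\pi(w\phi)=\pi(c\,\phi),\qquad
c=\tfrac\kappa2\nu_\pi+\ell(\kappa)w ,
\end{equation}
where $\nu_\pi(v)=b\int|v-v_*|\pi(\de v_*)$. By the triangle inequality
$\nu_\pi\ge R_2(\pi)\ge\bq$, hence $c\ge\bq/2$.

The next lemma uses the smoothing effect of two successive collisions, an
idea known from the study of the iterated gain operator, see e.g.\
\cite{Ab}.

\begin{lemma}\label{l:compact}
If $(\kappa,\pi)\in\mc K$ then $\pi$ has a density $f$. The map
$(\kappa,\pi)\mapsto\sqrt f$ is continuous from $\mc K$ to
$\mc W=L^2(w\de v)$.
\end{lemma}

\begin{proof}
Let $(\kappa_n,\pi_n)\to(\kappa,\pi)$ in $\mc K$, and denote by $\|\cdot\|$
the total variation norm. The functions $c_n$ in \eqref{EL} converge to $c$
locally uniformly.

\subsubsection*{Step 1. One collision}
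Consider functions $0\le\varphi\in C_{\rm c}(\mc X)$ which vanish for
$v=v_*$. Let $S_\varphi(\mu,\mu_*)$ be the $v'$-marginal of
$\varphi\,\mu(\de v)\mu_*(\de v_*)\de\omega$. We claim that for each
$\ve>0$ there is such a $\varphi$ with
\begin{equation}\label{one}
\limsup_n\|\pi_n-S_\varphi(\pi_n,\pi_n)\|\le\ve .
\end{equation}
Given $\eta\in(0,1)$, choose an odd $G\in C_{\rm b}(\mc X)$ with
$Q^\pi(\ee^G)-R_4(\pi)<\eta^2$. The same inequality holds for $\pi_n$ when
$n$ is large. By \eqref{square} and the Cauchy--Schwarz inequality,
$\|\ee^GQ^{\pi_n}-H^{\pi_n}\|\le C\eta$, with $C$ independent of $G$. By
\eqref{EL}, $\pi_n$ is the $v'$-marginal of $H^{\pi_n}/c_n(v')$. The
measures $Q^{\pi_n}$ are tight and $c_n\ge\bq/2$. So \eqref{one} holds for
small $\eta$, with $\varphi$ equal to $B\ee^G/(2c(v'))$ times a cutoff.

\subsubsection*{Step 2. Two collisions}
The map $S_\varphi$ is bilinear and bounded. Applying \eqref{one} again
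with a smaller error, we find $\varphi_1$ such that
\begin{equation}\label{two}
\limsup_n\Big\|\pi_n-\int m_{\bs x}\,\pi_n^{\otimes3}(\de\bs x)\Big\|\le2\ve,
\end{equation}
where $m_{\bs x}=S_\varphi(S_{\varphi_1}(\delta_{x_1},\delta_{x_2}),\delta_{x_3})$.
With $y=x_1-((x_1-x_2)\cdot\omega_1)\omega_1$, the measure $m_{\bs x}$ is
the image of
$\varphi_1(x_1,x_2,\omega_1)\varphi(y,x_3,\omega)\de\omega_1\de\omega$
under
\[
\Theta_{\bs x}(\omega_1,\omega)=y-((y-x_3)\cdot\omega)\omega .
\]
Suppose $x_1\ne x_2$. Then $y$ ranges over the sphere with diameter
$[x_1,x_2]$. A point $z$ is in the range of $\Theta_{\bs x}$ if
$(z-y)\cdot(z-x_3)=0$ for some such $y$, and this holds for every $z$
inside the sphere. By Sard's theorem $\Theta_{\bs x}$ has rank $d$
somewhere. Being real analytic on a connected manifold, it has rank $d$
almost everywhere.

Near a point of rank $d$, we can complete $\Theta_{\bs x}$ to local
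coordinates which depend smoothly on $\bs x$. Discard a set of
$(\omega_1,\omega)$ of arbitrarily small measure, and use a partition of
unity and these coordinates on the rest. This shows that $m_{\bs x}$ has a
density, and that $\bs x\mapsto m_{\bs x}\in L^1(\bb R^d)$ is continuous on
$\{x_1\ne x_2\}$. It is also continuous on $\{x_1=x_2\}$, where $\varphi_1$
vanishes, and it is bounded.

Since $\pi_n^{\otimes3}\to\pi^{\otimes3}$ weakly, the integrals in
\eqref{two} converge in $L^1$. As $\ve$ is arbitrary, $\pi_n\to\pi$ in
total variation and $\pi$ has a density. This holds for every point of
$\mc K$. Thus $\sqrt{f_n}\to\sqrt f$ in $L^2$, and then in $\mc W$, because
all these functions have norm one in $\mc W$.
\end{proof}

We now regard $F_\kappa$ as the quartic form
\[
F_\kappa(u)=\frac12\int B\big(uu_*u'u_*'-\kappa u^2u_*^2\big),
\]
which is continuous on $\mc Y$ by \eqref{four}. Since
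$F_\kappa(u)\le F_\kappa(|u|)$, inequality \eqref{hom} gives
\begin{equation}\label{sphere}
F_\kappa(u)\le\ell(\kappa)\|u\|_{\mc W}^4\qquad\text{for all real }u\in\mc W,
\end{equation}
with equality at the square roots of the maximisers.

\begin{lemma}\label{l:unique}
There is $\kappa_1<1$ such that $F_\kappa$ has a unique maximiser on $\Pe$
for each $\kappa\in(\kappa_1,1)$.
\end{lemma}

\begin{proof}
\leavevmode
\subsubsection*{Step 1. Moments}
Let $\pi$ be a maximiser for $\kappa<1$. By monotone convergence,
\eqref{EL} holds for all $\phi\ge0$, and
$H^\pi(\phi)\le\frac12Q^\pi(\phi+\phi')$. Taking $\phi=\langle v\rangle^n$
gives
$\ell(\kappa)\pi(\langle v\rangle^{n+2})\le C_n\pi(\langle v\rangle^{n+1})$,
so all moments are finite by induction. Taking $\phi=|v|^4$ gives
\[
Q^\pi(\bar\nabla\phi)=2Q^\pi(\phi'-\phi)\ge-4(1-\kappa)Q^\pi(\phi)
\ge-4b(1-\kappa)\pi(|v|^5).
\]
By Lemma~\ref{l:pov}, $\pi(|v|^5)$ stays bounded as $\kappa\to1$. Combined
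with Lemma~\ref{l:compact}, this shows that the square roots of the
maximisers converge to $g=\sqrt{M_e}$ in $L^2(\langle v\rangle^3\de v)$ as
$\kappa\to1$.

\subsubsection*{Step 2. The Hessian at a midpoint}
Suppose that along a sequence $\kappa\to1$ there are two distinct
maximisers, with square roots $\bar u\pm k$. By \eqref{sphere}, the
polynomial
\[
P(t)=F_\kappa(\bar u+tk)-\ell(\kappa)\|\bar u+tk\|^4_{\mc W}
\]
is nonpositive, has degree at most four, and vanishes at $t=\pm1$. Thus
$P(t)=-C(1-t^2)^2$ with $C\ge0$, and $P''(0)\ge0$. Since $\|\cdot\|^4$ is
convex,
\begin{equation}\label{hess}
D^2F_\kappa(\bar u)[k,k]\ge0 .
\end{equation}

On the other hand, \eqref{four} and Step~1 give
\[
D^2F_\kappa(\bar u)[k,k]
=-\frac12\int Bg^2g_*^2\big(\bar\nabla(k/g)\big)^2+o(1)\|k\|^2_{\mc Y}.
\]
We use the coercivity of the linearised hard sphere operator in dimension
$d\ge2$ \cite[Theorem 1.1]{Mo}. It states that the last integral is at
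least $c\|k-\Pi k\|_{\mc Y}^2$, where $\Pi$ is the orthogonal projection in
$L^2(\de v)$ on the span of $g$, $v_1g,\dots,v_dg$ and $|v|^2g$. The two
maximisers have the same mass, momentum and energy, so
$\int k\bar u\,\phi=0$ for $\phi=1,v_i,|v|^2$. For these $\phi$,
\[
\Big|\int kg\,\phi\Big|\le C\|k\|_{\mc Y}\,
\|\bar u-g\|_{L^2(\langle v\rangle^3\de v)}=o(1)\|k\|_{\mc Y}.
\]
Hence $\|\Pi k\|_{\mc Y}=o(1)\|k\|_{\mc Y}$, and
$D^2F_\kappa(\bar u)[k,k]<0$ for $\kappa$ near $1$. This contradicts
\eqref{hess}.
\end{proof}

\begin{lemma}\label{l:finite}
For each $\kappa_1<1$, the function $\ell$ is differentiable on
$(0,\kappa_1)$ outside a finite set.
\end{lemma}

\begin{proof}
\leavevmode
\subsubsection*{Step 1. Fredholm property}
Let $u\in\mc W$. The Hessian $D^2F_\kappa(u)[k,l]$ is the sum of
$-2\kappa\int\nu_{u^2}\,kl$ and of multiples of
\[
\int B\,kl_*\,uu_*,\quad\int B\,kl_*\,u'u_*',\quad
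\int B\,kl'\,u_*u_*',\quad\int B\,kl_*'\,u_*u'.
\]
We claim that these four bilinear forms are compact on $\mc W$. We have
$\|k1_{\{|v|>R\}}\|_{\mc Y}\le CR^{-1/2}\|k\|_{\mc W}$. By \eqref{four} we
may therefore assume that $u\in C_{\rm c}(\bb R^d)$ and that $k,l$ are
supported in a fixed ball. All velocities are then bounded, and the first
two forms have bounded kernels.

In the last two, remove the region where $|v-v'|<\delta$ or
$|v-v_*'|<\delta$. Its sections at fixed $v$ have measure $O(\delta)$. By
the Cauchy--Schwarz inequality, this changes the forms by $O(\sqrt\delta)$
in norm. On the remaining compact region, for fixed $v$, the maps
$(v_*,\omega)\mapsto v'$ and $(v_*,\omega)\mapsto v_*'$ are submersions,
uniformly in $v$. The remaining kernels are thus bounded with compact
support, hence Hilbert--Schmidt. This proves the claim.

For $\kappa\ge0$ and $y>0$, the operator $D^2F_\kappa(u)-4y$ on $\mc W$ is
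therefore a compact perturbation of the invertible multiplication by
$-(2\kappa\nu_{u^2}/w+4y)$. So it is Fredholm of index zero.

\subsubsection*{Step 2. Reduction to finite dimension}
Consider the solutions $(\kappa,y,u)\in\bb R^2\times\mc W$ of the
polynomial system
\begin{equation}\label{crit}
\nabla F_\kappa(u)=4yu,\qquad\|u\|^2_{\mc W}=1 .
\end{equation}
By homogeneity they satisfy $y=F_\kappa(u)$, so $y\le\ell(\kappa)$ when
$\kappa\in[0,1]$. By \eqref{sphere} they include the triples
$(\kappa,\ell(\kappa),\sqrt f)$ with $(\kappa,f\de v)\in\mc K$ and
$\kappa\le\kappa_1$. These triples form a compact set by
Lemma~\ref{l:compact}, and $\ell(\kappa)>0$ on it.

Near each such triple, Step~1 allows a Lyapunov--Schmidt reduction. By the
analytic implicit function theorem, the solutions of \eqref{crit} are
locally parametrised by a real analytic subset of a finite dimensional
space, with $\kappa$ and $y$ among the coordinates. Intersect this subset
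with a small closed ball and project it on the $(\kappa,y)$ plane. Finitely
many such neighbourhoods cover all the triples. The union of their
projections is a compact subanalytic set $S\subset\bb R^2$ such that
\[
\ell(\kappa)=\max\{y:\ (\kappa,y)\in S\},\qquad0\le\kappa\le\kappa_1 .
\]
Thus $\ell|_{[0,\kappa_1]}$ is definable in the o-minimal structure
$\bb R_{\rm an}$. A definable function of one variable is $C^1$ outside a
finite set \cite[\S4]{DM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:static}]
By Lemmas~\ref{l:unique} and~\ref{l:lambda}(ii), $\lambda_e$ is
differentiable for small $s>0$. By Lemma~\ref{l:finite} it then has only
finitely many points of non-differentiability in $(0,\infty)$. Let $E$ be
the union of the intervals $(\lambda'_-(s),\lambda'_+(s))$ at these points.
We have $\lambda'_-(s)\ge\ee^s\bq>\bq$, and \eqref{ends} shows that
$i_e=i_e^+$ on $[\bq,\infty)\setminus E$.

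The numbers $\ee^{-s}\lambda'_\pm(s)$ are the one-sided derivatives of the
convex function $z\mapsto\max_{\Pe}(zR_4-R_2)$ at $z=\ee^s$. They are
therefore nondecreasing in $s$, and by Lemma~\ref{l:lambda} they lie in
$[\bq,\hat q_e]$. Hence
\[
\int_E\frac{\de q}q=\sum_{s>0}\log\frac{\lambda'_+(s)}{\lambda'_-(s)}
\le\log\frac{\hat q_e}{\bq}.
\]
Finally $\hat q_e\le b\sqrt e$ and
$\bq=b\sqrt{2e/d}\;\Gamma((d+1)/2)/\Gamma(d/2)$.
\end{proof}

\end{document}
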